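# Which sets are dimension spectra? A topological classification for conformal iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Leykekhman and Urbański proved that the dimension spectrum of an infinite conformal iterated function system is compact and perfect, and conjectured that every compact perfect set occurs. Das and Simmons found a metric obstruction. We determine all dimension spectra up to increasing homeomorphism. Apart from containing 0, there is exactly one further obstruction, and every compact perfect subset of [0,1] that avoids it becomes a spectrum after an arbitrarily small change of coordinate. In particular, every nonempty compact perfect subset of the line is homeomorphic to a dimension spectrum. For systems of similarities this is false. We also realize finite unions of intervals exactly, and disprove the three conjectures of Das and Simmons.

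## 1. Introduction

A *conformal iterated function system* (CIFS) is understood in the sense of Mauldin and Urbański [MU]; see also [DS, §2]. It is a countable family $\{\phi_e\}_{e\in E}$ of uniformly contracting conformal maps satisfying the open set condition and the bounded distortion property. All systems whose spectra we discuss are infinite. For $A\subset E$ let $h(A)$ be the Hausdorff dimension of the limit set $J_A$, with $h(\emptyset)=0$. The *dimension spectrum* is
$$DS=\{h(A):A\subset E\}.$$

### Previous results

Kesseböhmer and Zhu [KZ] proved the Texan conjecture: the spectrum of the continued fraction system is $[0,1]$. The spectrum is also an interval for complex continued fractions [CLU1] and for the Apollonian gasket [CLUW]. Spectra with gaps and with nowhere dense parts appear in [KZ, CLU2, CLN].

Chousionis, Leykekhman and Urbański [CLU1, Theorem 1.2] proved that $DS$ is always compact and perfect. They conjectured [CLU1, Conjecture 1.3] that every compact perfect subset of $[0,\infty)$ is the spectrum of a CIFS, and even of a system of similarities. As a test case they asked for spectra with a prescribed finite number of components.

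Das and Simmons [DS] noted that $0\in DS$ always, and constructed a Cantor set containing $0$ that is not a spectrum. Their obstruction concerns the sizes of the gaps. They proposed three conjectures on the shape of spectra, recalled in §8. Chitanga, Lemmens and Nussbaum [CLN] found spectra with exactly two and exactly three components, and recorded the case of a prescribed number as open.

### New results

Let $K\subset\mathbb R$ be compact and perfect. A *gap* of $K$ is a bounded component of $\mathbb R\setminus K$. An *end* of $K$ is $\min K$, $\max K$, or an endpoint of a gap. An end is *solid* if it belongs to a nondegenerate interval contained in $K$.

**Theorem A.** *For $K\subset[0,\infty)$ the following are equivalent.*

1. *There is an increasing homeomorphism $\Phi$ of $[0,\infty)$ such that $\Phi(K)$ is the dimension spectrum of a CIFS in some $\mathbb R^d$.*
2. *$K$ is compact and perfect, $0\in K$, and either $0$ is solid or $K$ has no solid end.*

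*If (2) holds and $K\subset[0,1]$, then for every $\varepsilon>0$ one can arrange that $\sup_x|\Phi(x)-x|<\varepsilon$ and that the CIFS consists of $C^\infty$ maps of an interval.*

The example in [DS] shows that $\Phi$ cannot always be the identity. The union of the middle-third Cantor set with $[2,3]$ is a simple set violating (2). If the order is forgotten, no obstruction remains.

**Corollary.** *Every nonempty compact perfect subset of $\mathbb R$ is homeomorphic to a dimension spectrum.*

*Proof.* If $K$ has no solid end, translate it so that $\min K=0$. Otherwise, after a reflection, there is a solid end $x$ with a component of $\mathbb R\setminus K$ on its left. Move the compact set $K\cap(-\infty,x)$ to the right of $\max K$, and translate $x$ to $0$. In both cases Theorem A applies. ∎

For finite unions of intervals no change of coordinate is needed.

**Theorem B.** *Every finite union $U$ of nondegenerate compact intervals with $0\in U\subset[0,1)$ is the dimension spectrum of a $C^\infty$ CIFS on an interval.*

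**Theorem C.**

(a) *Let $K$ be compact and perfect with $\min K=0$. If $K$ has finitely many components, or has no solid end, then an increasing homeomorphism carries $K$ onto the spectrum of a system of similarities of $\mathbb R$.*

(b) *If the spectrum of a system of similarities has infinitely many components, then its maximum is not solid.*

Consider an interval together with a sequence of disjoint intervals converging to one of its endpoints. All components of this set are nondegenerate, so by (b) it is not homeomorphic to the spectrum of any system of similarities. Thus, up to homeomorphism, the conjecture of [CLU1] is true for conformal maps and false for similarities.

**Theorem D.** *All three conjectures in [DS, §5] are false.*

The systems we construct when $0$ is solid are smooth but not analytic. We do not classify the spectra of analytic systems, and Theorem C is not a complete classification for similarities.

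### Method

We construct systems for which the dimension equation is additive in the letters. Membership of $t$ in the spectrum then becomes a subset-sum problem depending on $t$. The main step, Proposition 8, changes only very small letters. It makes their weights lie in or near a lattice at one prescribed exponent $t_0$, which opens a gap at $t_0$ while leaving the rest of the spectrum under control. Iterating this step gives Theorem A.

We repeatedly use Kakeya's criterion [Ka], which follows from the greedy algorithm.

**Lemma 1.** *Let the $a_j$ be positive.*

(a) *If a finite sequence satisfies $a_j\le\sigma+\sum_{i>j}a_i$ for all $j$, then consecutive subsums differ by at most $\sigma$.*

(b) *If a summable infinite sequence satisfies $a_j\le\sum_{i>j}a_i$ for all $j$, then its subsums fill $[0,\sum a_j]$.*

When the conclusion of (a) holds, we say that the numbers have *mesh at most $\sigma$*.

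## 2. The obstruction

Take any CIFS, and number its letters so that $r_n=\|\phi_n'\|_\infty$ is nonincreasing. Let $\Lambda_A(t)$ be the exponential of the pressure of the subsystem $A$, with $\Lambda_\emptyset=0$. There are constants $\rho<1$ and $C\ge1$ for which the following hold.

* **(P1)** $h(A)=\inf\{t\ge0:\Lambda_A(t)\le1\}$, and $\Lambda_A(t)$ is the supremum of $\Lambda_F(t)$ over finite $F\subset A$.
* **(P2)** $\log\Lambda_A$ is convex where it is finite, and $\Lambda_A(t+s)\le\rho^s\Lambda_A(t)$ for $s\ge0$.
* **(P3)** For disjoint $A,B$ and $t>0$,
$$\Lambda_A(t)+C^{-t}\sum_{k\in B}r_k^t\ \le\ \Lambda_{A\cup B}(t)\ \le\ \Lambda_A(t)+C^{t}\sum_{k\in B}r_k^t .$$

For (P1) and (P2) see [MU]. For a single added letter, (P3) is [KZ, Lemma 2.1]; see also [CLU1, §4]. The general case follows by induction and (P1). Put
$$\kappa_n(t)=\sum_{k>n}(r_k/r_n)^t .$$

**Proposition 2.** *If $\inf_n\kappa_n(t)>0$ for some $t>0$, then $0$ is a solid end of $DS$. Otherwise no positive end of $DS$ is solid.*

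Since $DS$ is compact and perfect, this proves (1)⇒(2) in Theorem A.

*Proof.* **First case.** Suppose $\kappa_n(t)\ge c>0$ for all $n$. We claim that
$$\kappa_n(s)\ge C^{2s}\quad\text{for all } n \text{ and all sufficiently small } s>0. \tag{1}$$
This is trivial if $\sum r_k^t=\infty$. Otherwise put $\tau_n=\sum_{k>n}r_k^t$. Then
$$c\,r_n^t\le\tau_n=r_{n+1}^t+\tau_{n+1}\le(1+1/c)\tau_{n+1},$$
so $\tau_{n+1}\ge c'r_n^t$ with $c'=c^2/(1+c)$. With $x=r_{n+2}/r_n\in(0,1]$ and $s\le t/2$ we obtain
$$\kappa_n(s)\ge\max\{2x^s,\ c'x^{-t/2}\}.$$
For small $s$ the right side is at least $3/2$ for every $x\in(0,1]$, while $C^{2s}\le3/2$. This proves (1).

We now use the greedy argument of [KZ]. Fix a small $s\in(0,h(\mathbb N))$. Go through the letters in order, accepting a letter if the resulting set still has $\Lambda(s)\le1$. The final set $A$ has $\Lambda_A(s)\le1$, so some letter is rejected. For each rejected $n$,
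$$\Lambda_{A\cap[1,n)}(s)+C^sr_n^s>1.$$
If there were a last rejected letter, (P3) and (1) would give $\Lambda_A(s)>1$. So infinitely many letters are rejected, and $\Lambda_A(s)=1$. Hence $h(A)=s$, and $0$ is solid.

**Second case.** Suppose $\inf_n\kappa_n(t)=0$ for every $t>0$. Then $\sum r_k^t<\infty$ for every $t>0$, so $\Lambda_A(t)-1$ has the sign of $h(A)-t$. By (P3), $A\mapsto\Lambda_A(t)$ is continuous on the compact space $2^{\mathbb N}$. Hence $h$ is continuous too.

Let $x>0$ be an end of $DS$. If $h(A)\ge x/2$, then by (P2) the slopes of $\log\Lambda_A$ on $[x/2,\infty)$ lie between $-(4/x)\log\Lambda_{\mathbb N}(x/4)$ and $\log\rho$. Therefore
$$|h(A)-x|\asymp|\Lambda_A(x)-1|, \tag{2}$$
with constants independent of $A$. (Compare [DS, Claim 3.1].)

Let $h(F)=x$. By (P3), adding or removing a letter changes $h(F)$ strictly. By continuity, $F$ must therefore be finite if $x$ is isolated from the left in $DS$, and cofinite if $x$ is isolated from the right. In the first situation $\{A:A\supset F\}$ is a neighbourhood of $F$, and in the second $\{A:A\subset F\}$ is.

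By compactness, every $A$ with $h(A)$ close enough to $x$ contains, or is contained in, some $F$ with $h(F)=x$. By (2) and (P3), $|h(A)-x|$ is then comparable to a subsum of $(r_k^x)$.

No subsum lies in $(\kappa_n(x)r_n^x,\ r_n^x)$. So, for some constant $C'$ and all large $n$, no point of $DS$ has its distance from $x$ in
$$(C'\kappa_n(x)r_n^x,\ r_n^x/C').$$
These intervals tend to $0$, and infinitely many of them are nonempty. Thus $x$ is not solid. ∎

## 3. Systems with an additive dimension equation

### The model

Fix $\lambda\in(0,1)$ and an integer $M\ge1$, and put
$$g(t)=1+M(1-\lambda^t).$$
A *letter* $e$ has a *ratio* $c_e\in(0,1)$ and is either *plain* or *steep*. Different letters may have the same ratio. The *weight* of $e$ is
$$w_e(t)=c_e^t\ \ \text{(plain)},\qquad w_e(t)=g(t)\,c_e^t\ \ \text{(steep)}.$$
Write $w_B=\sum_{e\in B}w_e$. A countable set $E$ of letters is *admissible* if $w_E(t)<\infty$ for all $t>0$ and $\lambda+w_E(1)<1$.

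Adjoin one extra symbol $*$. For $A\subset E\cup\{*\}$ put
$$m_A(t)=\sum_{e\in A}c_e^t\quad(*\notin A),\qquad m_A(t)=\frac{w_{A\setminus\{*\}}(t)}{1-\lambda^t}\quad(*\in A).$$
Let $\pi_k=\lambda^k$ for plain letters and $\pi_k=\lambda^{\max(k-M,0)}$ for steep letters. Then
$$\frac{w_e(t)}{1-\lambda^t}=\sum_{k\ge0}(c_e\pi_k)^t. \tag{3}$$
For admissible $E$, each $m_A$ is thus a sum of $t$-th powers of numbers smaller than $1-\lambda$, and $m_A(1)<1$. So there is a unique $h(A)\in[0,1)$ such that $m_A(t)-1$ has the sign of $h(A)-t$ for all $t>0$. The next lemma justifies this notation.

**Lemma 3.** *For admissible $E$ there is a $C^\infty$ CIFS on an interval, with alphabet $E\cup\{*\}$, such that $\dim_H J_A=h(A)$ for all $A$. If all letters are plain, it can be taken to consist of similarities.*

*Proof.* We use Moran's formula [MU]: a countable system of similarities with ratios $p_i$ and the open set condition has dimension $\inf\{t:\sum p_i^t\le1\}$. If all letters are plain, take similarities of $[0,1]$ with disjoint images and ratios $\lambda$ and $c_e$.

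In general we use the standard device of inducing on one branch. Choose $\mu<1$ with $\mu^M>1-\lambda$, and a small $\xi>0$. Put
$$z=\frac{\mu^M(1+\xi)}{1-\lambda},\qquad Z=[0,z],\qquad Y_M=[z-\mu^M,z].$$
To the right of $Z$ place intervals $Y_{M-1},\dots,Y_0$, in this order, with $|Y_k|=\mu^k$ and $\operatorname{dist}(Y_{k+1},Y_k)=\xi\mu^k$. Let $X=[0,\max Y_0]$.

The continuous map that equals $\lambda x$ on $Z$ and has slope $\mu$ to the right of $Z$ sends $Y_k$ onto $Y_{k+1}$ for $k<M$. Modify it between $Z$ and $Y_{M-1}$ to obtain a $C^\infty$ map $\phi_*$ with derivative in $(0,1)$. For $k>M$ put $Y_k=\phi_*^k(Y_0)\subset Z$.

For each of the two kinds of letter, $\pi_k/|Y_k|$ is constant for $k\ge M$. So there is a $C^\infty$ function $\psi$ on $X$, affine on $Z$, with
$$0<\psi'\le\mu^{-M},\qquad \psi'=\pi_k/|Y_k|\ \text{ on } Y_k\quad(k\ge0).$$
As $\xi\to0$ we have $|\psi(X)|\to\sum_k\pi_k$. Let $\phi_e$ be a translate of $c_e\psi$, with $\psi$ of the appropriate kind. By (3) and admissibility, $\sum_e|\phi_e(X)|<1=|Y_0|$ for small $\xi$. We can therefore make the images $\phi_e(X)$ disjoint subintervals of $Y_0$. They are also disjoint from $\phi_*(X)$.

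Extend all the maps affinely beyond $X$. They contract uniformly, because $\phi_e'\le(1-\lambda)\mu^{-M}<1$. The logarithms of their derivatives are uniformly Lipschitz, which gives bounded distortion. So they form a CIFS.

The maps $\phi_e\circ\phi_*^k|_{Y_0}$ are similarities of $Y_0$ into itself, with ratios $c_e\pi_k$ and disjoint images. If $*\notin A$, then $J_A$ is the limit set of those with $e\in A$ and $k=0$. If $*\in A$, let $J'$ be the limit set of those with $e\in A\setminus\{*\}$ and $k\ge0$. Then $J_A$ differs from $\bigcup_k\phi_*^k(J')$ by a countable set. Moran's formula and (3) finish the proof. ∎

### Stages

A *stage* is a pair $S=(H,R)$ of disjoint sets of letters with admissible union, where $H$ is finite and $R$ consists of plain letters with ratios $cq^j$, $j\ge0$, for some $q\in(1/2,1)$. We write $T=w_R$.

The construction runs in one of two modes, matching the two alternatives in Theorem A.

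* In **mode I**, the *base sets* of $S$ are the subsets of $H\cup\{*\}$ containing $*$.
* In **mode II**, all subsets of $H\cup\{*\}$ are base sets, and only plain letters may be added later.

For a base set $F$ put
$$y_F(t)=1-\lambda^t-w_{F\setminus\{*\}}(t)\quad(*\in F),\qquad y_F(t)=1-\sum_{e\in F}c_e^t\quad(*\notin F).$$
In either mode, for a set $B$ of further letters and $t>0$,
$$w_B(t)-y_F(t)\ \text{ has the sign of }\ h(F\cup B)-t. \tag{4}$$

The interval $I_F=[h(F),h(F\cup R)]$ is nondegenerate. Taking unions over base sets, define
$$D(S)=\bigcup_F I_F,\qquad O(S)=\bigcup_F\operatorname{int}I_F=\{t>0:\ 0<y_F(t)<T(t)\text{ for some }F\}.$$
By Lemma 1(b) and (4),
$$D(S)=\{h(F\cup B):F\text{ a base set},\ B\subset R\}. \tag{5}$$
Call $S$ *regular* if $O(S)=\operatorname{int}D(S)$. Equivalently, no two components of $O(S)$ have a common endpoint.

A stage $S'=(H\cup B,R')$, with $T'=w_{R'}$, is an *$\eta$-modification* of $S$ if
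$$|w_B+T'-T|<\eta\quad\text{and}\quad T'<\eta\quad\text{on }[\eta,1].$$
For small $\eta$ the first inequality already guarantees admissibility. For base sets $F$ of $S$ put $\tilde I_F=[h(F),h(F\cup B\cup R')]$. By monotonicity of $h$ and (4),
$$D(S')\subset\bigcup_F\tilde I_F,\qquad\text{and}\qquad \tilde I_F\to I_F\ \text{ as }\eta\to0. \tag{6}$$

The following observation holds because overlapping of open intervals is an open condition on their endpoints.

**Lemma 4.** *Take finitely many nondegenerate compact intervals, and let $O$ be the union of their interiors. Group the intervals according to the component of $O$ containing their interior. If all endpoints are moved sufficiently little, the union of the interiors in each group is still an interval, with endpoints close to the original ones. Groups with disjoint unions still have disjoint unions.*

## 4. Finite unions of intervals

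Theorem B follows from Lemma 3, (5) in mode II, and the next proposition.

**Proposition 5.** *Let $U=[0,a_0]\cup[b_1,a_1]\cup\dots\cup[b_k,a_k]$ with $0<a_0<b_1<a_1<\dots<a_k<1$, and let $0<\delta<a_0$. There are $\lambda$, $M$ and a stage $S=(H,R)$ which, in both modes, is regular and has $D(S)=U$. Moreover,*
$$\sum_{e\in H\cup R}c_e^\delta<\tfrac12,\qquad (1-2^{-\delta})\,g(\delta)\ge8. \tag{7}$$

*Proof.* Write $v_B(t)=w_B(t)/(1-\lambda^t)$. By (3), this is strictly decreasing in $t$ for nonempty $B$.

*The tail.* Take $q=3/4$ and choose $c$ so that $v_R(a_0)=1$. As $\lambda\to1$ we have $c\to0$. Fix $\lambda$ so that $\sum_Rc_e^\delta<1/4$. From now on $o(1)$ refers to $M\to\infty$.

*The head.* A steep letter has $v_e(t)=c_e^t\,\bigl(M+(1-\lambda^t)^{-1}\bigr)$. Put $n=\lceil(\log M)^2\rceil$. We take $H=H_1\cup\dots\cup H_k$, where $H_i$ consists of steep letters with ratios $c_i\rho_i^j$, $0\le j\le n$. Choose $c_i$ so that the smallest of these letters has $v_e(b_i)=1$. Thus $c_i=M^{-1/b_i+o(1)}$.

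By induction on $i$, we choose $\rho_i>1$ so that
$$v_{R\cup H_1\cup\dots\cup H_i}(a_i)=1, \tag{8}$$
and show that
$$\rho_i\to1,\qquad\rho_i^n\to\infty,\qquad v_{H_i}(t)=M^{1-t/a_i+o(1)}\ \text{ for fixed }t>0. \tag{9}$$
At $t=a_i$ the earlier sets $H_{i'}$ contribute $o(1)$, and $R$ contributes a constant less than $1$. With $\rho_i=1$, the set $H_i$ would contribute $M^{1-a_i/b_i+o(1)}=o(1)$. So (8) has a solution $\rho_i>1$, and for it $v_{H_i}(a_i)\asymp1$. Since $n=M^{o(1)}$, this forces $c_i\rho_i^n=M^{-1/a_i+o(1)}$, and (9) follows.

These estimates give (7) for large $M$. Admissibility follows from (8) and $a_k<1$.

*Proof that $D(S)\subset U$.* A set $A$ not containing $*$ has $h(A)<\delta$, by (7). Let $*\in A$. If $A$ misses $H$, then $h(A)\le a_0$. Otherwise let $i$ be the largest index with $A\cap H_i\ne\emptyset$. Then $b_i\le h(A)\le a_i$, by the choice of $c_i$ and (8).

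*Proof that $\operatorname{int}U\subset O(S)$.* We have $I_{\{*\}}=[0,a_0]$. Let $t\in(b_i,a_i)$. Consider the sets $G\subset H_1\cup\dots\cup H_i$ that meet $H_i$ and satisfy $v_G(t)<1$. The smallest letter of $H_i$ forms one such set. Choose $G$ among them with $v_G(t)$ maximal. It suffices to prove
$$1-v_G(t)<v_R(t),$$
for then $t\in\operatorname{int}I_{G\cup\{*\}}$.

If $G=H_1\cup\dots\cup H_i$, this follows from (8). Otherwise one of the following moves is available.

* Add a missing letter from some $H_{i'}$ with $i'<i$. This increases $v_G(t)$ by at most $v_{H_{i'}}(b_i)$.
* Replace letter $j$ of $H_i$ by a missing letter $j+1$. The increase is at most $\rho_i-1$.
* If neither is possible, $G\cap H_i$ contains letter $n$ but not letter $0$. Add letter $0$. The increase is at most $\rho_i^{-nb_i}$.

By (9), each increase is positive and $o(1)$, uniformly in $t$. By maximality the new sum is at least $1$. Hence $1-v_G(t)=o(1)<v_R(1)\le v_R(t)$ for large $M$. ∎

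## 5. Opening a gap

The first lemma moves a tail onto a fine lattice at one exponent.

**Lemma 6.** *Let $(H,R)$ be a stage, $t_0\in(0,1)$ and $\eta\in(0,1)$. For every sufficiently small $u>0$ there is a finite set $B_u$ of plain letters such that:*

1. *$w_e(t_0)\in u\mathbb Z$ for every $e\in B_u$;*
2. *for each $t\in(0,1]$, the weights $w_e(t)$, $e\in B_u$, have mesh at most $u^{t/t_0}$;*
3. *$|w_{B_u}-T|<\eta$ on $[\eta,1]$.*

*Proof.* Let $r_j=cq^j$ be the ratios of $R$, and fix a large $J$. For $0\le j\le J$ take a letter of ratio
$$\tilde r_j=\bigl(u\lceil r_j^{t_0}/u\rceil\bigr)^{1/t_0}.$$
As $u\to0$ we have $\tilde r_j\to r_j$. Since $q>1/2$, eventually $\tilde r_j\le2\tilde r_{j+1}$ for $j<J$.

Let $I\ge0$ be the least integer with $2^Iu\ge\tilde r_J^{t_0}$, and put $L=\lceil2^{1/t_0}\rceil$. For $i=I,I-1,\dots,0$, append $L$ letters of ratio $(2^iu)^{1/t_0}$, which we call level $i$. Property 1 is clear.

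For property 2 we check Lemma 1(a), in the order listed, with $\sigma=u^{t/t_0}$. Letters of level $0$ have weight $\sigma$. A letter of level $i\ge1$ weighs at most as much as the $L$ letters of level $i-1$. The weight $\tilde r_J^t$ is at most that of a letter of level $I$. Finally, $\tilde r_j^t\le2\tilde r_{j+1}^t$ passes the required inequality from $j+1$ to $j$.

Since $2^Iu\le2\tilde r_J^{t_0}$, the appended letters have total weight at most
$$\frac{L\,(2^{1/t_0}\tilde r_J)^t}{1-2^{-t/t_0}}.$$
This and $\sum_{j>J}r_j^t$ are uniformly small on $[\eta,1]$ if $J$ is large and then $u$ is small. This gives property 3. ∎

The second lemma produces a tail that weighs as much as one steep letter at $t_0$, and more at every other exponent. This is impossible with similarities alone.

**Lemma 7.** *If $(1-2^{-t_0})g(t_0)\ge8$, there are $q\in(1/2,1)$ and $\beta>0$ such that*
$$f(t)=\frac{\beta^t}{(1-q^t)\,g(t)}$$
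*satisfies $f(t_0)=1$ and $f(t)>1$ for all other $t>0$.*

*Proof.* The function $G(t)=\log(1-q^t)+\log g(t)$ is strictly concave. With $x=q^{t_0}$,
$$G(t_0)-t_0G'(t_0)=\log(1-x)+\frac{x\log x}{1-x}+\log g(t_0)-\frac{t_0g'(t_0)}{g(t_0)}.$$
The inequality $-y\log y\le1-y$ shows that the second and fourth terms lie in $[-1,0]$. So the expression is at least $\log8-2>0$ when $q=1/2$, and it tends to $-\infty$ as $q\to1$. Choose $q$ where it vanishes, and put $\log\beta=G'(t_0)$. Then $t\log\beta$ is the tangent line to $G$ at $t_0$, and $\log f(t)=t\log\beta-G(t)$. ∎

Call $t_0$ *generic* for $S$ if it is not an endpoint of any $I_F$. This means that $y_F(t_0)\notin\{0,T(t_0)\}$ for every base set $F$.

**Proposition 8.** *Let $S$ be regular, let $t_0\in O(S)$ be generic, and let $\gamma,\eta\in(0,1)$. In mode I assume $(1-2^{-t_0})g(t_0)\ge8$. Then $S$ has a regular $\eta$-modification $S'$ such that:*

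(a) *$t_0\notin D(S')$;*

(b) *$D(S')$ and $D(S)$ coincide outside the open $\gamma$-neighbourhood of $\partial D(S)\cup\{t_0\}$;*

(c) *in mode I, $D(S')$ has exactly one more component than $D(S)$.*

We may decrease $\eta$ freely in the proof.

### Proof in mode I

Call the numbers $y_F(t_0)$ lying in $(0,T(t_0))$ the *live values*. By genericity, the other numbers $y_F(t_0)$ lie outside $[0,T(t_0)]$. We describe a round that reduces the number of distinct live values.

**Step 1: a stage that is critical only at $t_0$.** Let $x$ be the largest live value, and put $u=x/m$ for a large integer $m$. Define $c$ by $g(t_0)c^{t_0}=u$, and put $\sigma(t)=g(t)c^t$.

Let $B$ consist of the set $B_u$ from Lemma 6, with accuracy $\eta/2$, together with $L'=\lceil g(t_0)^{1/t_0}\rceil$ steep letters of ratio $c$. For $t\in(0,1]$ we have $L'\sigma(t)\ge u^{t/t_0}$. So the weights of $B$ have mesh at most $\sigma(t)$. At $t_0$ their subsums are exactly $0,u,2u,\dots,w_B(t_0)$.

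Let $R'$ have ratios $\beta cq^j$, with $q$ and $\beta$ from Lemma 7. Then $T'=f\sigma$. For large $m$, the stage $S^0=(H\cup B,R')$ is an $\eta$-modification of $S$.

Put $W=w_B+T'$ and $\tilde O=\bigcup_F\operatorname{int}\tilde I_F$. By (6) and Lemma 4, we may take $\eta$ so small that:

* the components of $\tilde O$ correspond to those of $O(S)$, have nearly the same endpoints, and have disjoint closures;
* each $y_F(t_0)$ lies strictly on the same side of $W(t_0)$ as of $T(t_0)$. In particular $t_0\in\tilde O$.

For $t\in(0,1]\setminus\{t_0\}$ we have $T'(t)>\sigma(t)$. So the open intervals $(w_{B'}(t),\,w_{B'}(t)+T'(t))$, $B'\subset B$, have union $(0,W(t))$. Since $y_{F\cup B'}=y_F-w_{B'}$, it follows that
$$\tilde O\setminus\{t_0\}\subset O(S^0)\subset\tilde O. \tag{10}$$

**Step 2: perturbation.** For small $\xi>0$, form $S^\xi$ by multiplying the ratios in $B$ by $(1+\xi/m)^{1/t_0}$ and those in $R'$ by $(1-\xi)^{1/t_0}$. At $t_0$ the new tail has weight $(1-\xi)u$. Each old value $y=y_F(t_0)$ gives rise to the values
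$$y-ku(1+\xi/m),\qquad 0\le k\le w_B(t_0)/u .$$
There are three cases.

1. *$y$ is not live.* For $\xi=0$ all these values lie outside $[0,u]$. So for small $\xi$ they lie outside $[0,(1-\xi)u]$.
2. *$y$ is live and $y\notin u\mathbb Z$.* For $\xi=0$ exactly one of them lies in $[0,u]$, and it lies in $(0,u)$. So for small $\xi$ exactly one lies in $[0,(1-\xi)u]$, and it lies in the interior.
3. *$y$ is live and $y=m'u$ with $m'\in\mathbb Z$.* Then $1\le m'\le m$. The values with $k\ge m'$ are negative. Those with $k<m'$ are at least $u\,(1-(m'-1)\xi/m)>(1-\xi)u$.

Thus $t_0$ is generic for $S^\xi$. Since $x$ falls under case 3, $S^\xi$ has fewer live values than $S$.

**Step 3: the effect on the spectrum.** The endpoints of the intervals of $S^\xi$ depend continuously on $\xi$, so Lemma 4 applies.

If case 2 occurs, then $t_0\in O(S^0)$, and $O(S^0)=\tilde O$ by (10). So $S^\xi$ is regular, and $D(S^\xi)$ has the same number of components as $D(S)$, with nearly the same endpoints. Also $t_0\in O(S^\xi)$. We start another round from $S^\xi$.

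If case 2 does not occur, then $O(S^0)=\tilde O\setminus\{t_0\}$ and $t_0\notin D(S^\xi)$. By Lemma 4, each of the two groups of intervals that met at $t_0$ still has connected union. These unions now miss $t_0$, so they lie on opposite sides of it. Hence $S^\xi$ is regular and has exactly one new gap. This gap contains $t_0$ and is arbitrarily short.

There are at most $N$ rounds, where $N$ is the initial number of live values. Perform each as an $(\eta/N)$-modification that moves endpoints by less than $\gamma/N$. The final stage is the required $S'$. ∎

### Proof in mode II

Let $Q$ be the compact set of points of $D(S)$ at distance at least $\gamma$ from $\partial D(S)\cup\{t_0\}$. Then $Q\subset[\gamma,1)$, and $Q\subset O(S)$ by regularity. Take $\eta<\gamma$ so small that every $t\in Q$ has a base set $F$ with
$$\eta\le y_F(t)\le T(t)-\eta. \tag{11}$$
By (6), for small $\eta$ the set $D(S')$ lies in the $\gamma$-neighbourhood of $D(S)$. So for (b) it suffices to obtain $Q\subset D(S')$.

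Write $s=t/t_0$, so that $|s-1|\ge\gamma$ on $Q$. Let $N$ be the number of base sets, and put $\nu=1/(4N)$. A *letter of size $a$* will mean a plain letter of ratio $(au)^{1/t_0}$. Its weight is $a^su^s$. We choose all the sizes first and $u$ last.

**The tail.** Let $R'$ have sizes $\nu(1-x)x^j$, $j\ge0$, where $x<1$ is so close to $1$ that $x^{1/t_0}>1/2$ and $\nu(1-x)^{-\gamma}\ge1$. For $t\le1$ its subsums fill $[0,\tau(s)u^s]$, where
$$\tau(s)=\frac{\nu^s(1-x)^s}{1-x^s}.$$
The function $\tau$ is decreasing, and $\tau(1)=\nu$. For $s\le1-\gamma$ we have $\tau(s)\ge\nu(1-x)^{s-1}\ge1$.

**An extra block.** Choose an integer $k$ with $\nu k^\gamma\ge1$. Let $G$ consist of $n$ letters of size $k$ and $n$ letters of size $k+\nu/n$. Take $n$ so large that
$$d(s):=(k+\nu/n)^s-k^s\le\tau(1/t_0)\qquad(1\le s\le1/t_0).$$
Selecting exactly $n$ letters of $G$ gives the subsums $(nk^s+i\,d(s))u^s$, $0\le i\le n$. For $s\ge1+\gamma$ we have $n\,d(s)\ge\nu k^{s-1}\ge1$.

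Therefore, for every $t\in Q$, the subsums of the weights of $G\cup R'$ contain an interval $[z,z+u^s]$ with $0\le z\le w_G(t)$. For $s\le1-\gamma$ the tail alone provides it. For $s\ge1+\gamma$ the tail fills the spaces in the progression just described.

**Proof of (b).** Let $S'=(H\cup B_u\cup G,R')$, with $B_u$ from Lemma 6 with accuracy $\eta/2$. For all small $u$ we have $w_G+T'<\eta/2$ on $[\eta,1]$, so $S'$ is an $\eta$-modification. Let $t\in Q$. The weights of $B_u$ have mesh at most $u^s$, so the subsums for $B_u\cup G\cup R'$ contain
$$[z,\,z+w_{B_u}(t)]\supset[\eta,\,T(t)-\eta].$$
By (11), (4) and (5), $t\in D(S')$.

**Proof of (a).** At $t_0$, all subsums for $B_u\cup G\cup R'$ lie in $u(\mathbb Z+[0,2\nu])$. For each base set $F$ we have $y_F(t_0)\neq0$. So the set of real $v$ with $v\,y_F(t_0)\in\mathbb Z+[0,2\nu]$ is periodic with density $2\nu$. The union of these $N$ sets has upper density at most $1/2$. Choose a large $v=1/u$ outside it. Then no $y_F(t_0)$ is a subsum, so $t_0\notin D(S')$.

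**Regularity.** Multiply the ratios in $R'$ by a factor slightly greater than $1$. This fixes the left endpoints of the intervals of $S'$, and increases their right endpoints strictly and continuously. For all but finitely many factors, no right endpoint equals a left endpoint, so the stage is regular. The other properties persist if the factor is close enough to $1$. ∎

## 6. Proof of Theorem A

It remains to prove (2)⇒(1), together with the last assertion of the theorem.

### Staircases

A *staircase* is a strictly increasing, left-continuous function $\alpha:[0,1]\to[0,\infty)$ with $\alpha(0)=\alpha(0+)=0$. Let $K(\alpha)$ be the closure of its range. The gaps of $K(\alpha)$ are the intervals $(\alpha(p),\alpha(p+))$, where $p$ runs over the jump points of $\alpha$.

Every compact perfect $K$ with minimum $0$ equals $K(\alpha_K)$ for some staircase $\alpha_K$. One can take the quantile function of a nonatomic probability measure with support $K$.

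If two staircases $\alpha,\alpha'$ have the same jump points, there is an increasing homeomorphism $\Phi$ of $[0,\infty)$ with
$$\Phi(K(\alpha))=K(\alpha'),\qquad\sup_x|\Phi(x)-x|\le\|\alpha-\alpha'\|_\infty. \tag{12}$$
Indeed, send $\alpha(p)$ to $\alpha'(p)$ and $\alpha(p+)$ to $\alpha'(p+)$. Extend affinely over the gaps, and by a translation beyond $\alpha(1)$.

### The initial stage

Let $K$ satisfy (2). After rescaling we may assume $\max K<1$. If $K\subset[0,1]$, this can be done by a homeomorphism arbitrarily close to the identity.

Let $P\subset(0,1)$ be the set of jump points of $\alpha_K$. If $P$ is finite, Theorem B applies. So assume $P$ is infinite, and enumerate it.

* If $0$ is solid, we work in mode I. Then $p_*=\inf P>0$, and we put $\delta=\alpha_K(p_*)/3$.
* If $K$ has no solid end, we work in mode II. Then $P$ accumulates from the right at every point of $P\cup\{0\}$, and from the left at every point of $P\cup\{1\}$.

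Take a large finite set $P_0\subset P$ and a small $\varepsilon'>0$, and put
$$\alpha_0(p)=\alpha_K(p)+\varepsilon'p-\sum_{p'\in P\setminus P_0,\ p'<p}\bigl(\alpha_K(p'+)-\alpha_K(p')\bigr).$$
This is a staircase with jump set $P_0$. We can arrange that $\|\alpha_0-\alpha_K\|_\infty<\varepsilon/2$ and $\alpha_0(1)<1$. In mode I we have $\alpha_0(p_*)\ge3\delta$, so $K(\alpha_0)\supset[0,3\delta]$.

Proposition 5, applied with any small $\delta$ in mode II, gives a regular stage $S_0$ with $D(S_0)=K(\alpha_0)$. The parameters $\lambda$ and $M$ are now fixed.

### The induction

Suppose $S_n=(H_n,R_n)$ is regular and $D(S_n)=K(\alpha_n)$, where $\alpha_n$ has a finite jump set $P_n\subset P$. Let $p$ be the first element of $P\setminus P_n$. Given $\eta_n,\varepsilon_n>0$, we construct a regular $\eta_n$-modification $S_{n+1}$ and a staircase $\alpha_{n+1}$ with finite jump set $P_{n+1}$ such that
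$$D(S_{n+1})=K(\alpha_{n+1}),\qquad P_n\cup\{p\}\subset P_{n+1}\subset P,\qquad\|\alpha_{n+1}-\alpha_n\|_\infty\le\varepsilon_n. \tag{13}$$

The point $\alpha_n(p)$ is interior to $D(S_n)$. Take $\gamma<\varepsilon_n/5$ smaller than one tenth of the least distance between points of $\partial D(S_n)\cup\{\alpha_n(p)\}$. Choose a generic $t_0$ within $\gamma$ of $\alpha_n(p)$, and let $S_{n+1}$ be given by Proposition 8. In mode I we require $\sum_n\varepsilon_n<\delta$. Then $\alpha_n(p)>2\delta$ and $t_0>\delta$, so the hypothesis of Proposition 8 follows from (7).

The point $t_0$ and the midpoints of the gaps of $D(S_n)$ lie in distinct gaps of $D(S_{n+1})$. Call these gaps *marked*. Deleting them from $[0,\max D(S_{n+1})]$ leaves one interval $[l',r']$ for each component $(a,b)$ of $(0,1)\setminus(P_n\cup\{p\})$. With $l=\alpha_n(a+)$ and $r=\alpha_n(b)$, Proposition 8(b) gives
$$|l'-l|\le2\gamma,\qquad|r'-r|\le2\gamma,\qquad[l+2\gamma,\,r-2\gamma]\subset D(S_{n+1}).$$

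Define $a<a_1<b_1<b$ by $\alpha_n(a_1)=l+3\gamma$ and $\alpha_n(b_1)=r-3\gamma$. Put $\alpha_{n+1}=\alpha_n$ on $[a_1,b_1]$. On $(a,a_1]$ and on $[b_1,b]$, let $\alpha_{n+1}$ be a strictly increasing left-continuous function whose range has closure
$$D(S_{n+1})\cap[l',\,l+3\gamma]\qquad\text{and}\qquad D(S_{n+1})\cap[r-3\gamma,\,r'],$$
respectively. This requires one jump for each unmarked gap.

In mode I there are no unmarked gaps, by Proposition 8(c). In mode II there are finitely many. We place the corresponding jumps at points of $P$, which is possible because $P\cap(a,a_1)$ and $P\cap(b_1,b)$ are infinite. With $\alpha_{n+1}(0)=0$ we obtain $\|\alpha_{n+1}-\alpha_n\|_\infty\le5\gamma$. This proves (13).

### The limiting staircase

Each $\varepsilon_n$ is chosen after $\alpha_n$ is known. We can therefore require that $\sum\varepsilon_n<\varepsilon/2$, and that $\sum_{k\ge n}\varepsilon_k$ is less than one third of every jump of $\alpha_n$ and of every increment
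$$\alpha_n\bigl(\tfrac{i+1}{n+1}\bigr)-\alpha_n\bigl(\tfrac{i}{n+1}\bigr),\qquad 0\le i\le n.$$
Then $\alpha_n$ converges uniformly to a staircase $\alpha$. It jumps at every point of $\bigcup P_n=P$ and is continuous elsewhere. Also $\|\alpha-\alpha_K\|_\infty<\varepsilon$. By (12), it remains to show that $K(\alpha)$ is a dimension spectrum.

### The limiting system

Take $(\eta_n)$ decreasing and with small sum. Put $E=\bigcup H_n$ and $T_n=w_{R_n}$. Telescoping the definition of a modification gives
$$w_{E\setminus H_n}\le T_n+\sum_{k\ge n}\eta_k\quad\text{on }[\eta_n,1]. \tag{14}$$
So $E$ is admissible. Since $T_{n+1}<\eta_n$ on $[\eta_n,1]$, both $T_n$ and $w_{E\setminus H_n}$ tend to $0$ uniformly on compact subsets of $(0,1]$.

Fix $\gamma>0$. We claim that, for large $n$,
$$h(F)\le h(F\cup B)\le h(F)+\gamma \tag{15}$$
for every base set $F$ of $S_n$ and every $B$ contained in $R_n$ or in $E\setminus H_n$. Put $t=h(F)+\gamma$. We may assume $t<1$. Since $m_F$ is a sum of powers of numbers smaller than $1-\lambda$, we have $m_F(t)\le(1-\lambda)^\gamma$. (If $h(F)=0$, the sum has at most one term.) Hence, for large $n$,
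$$m_{F\cup B}(t)\le(1-\lambda)^\gamma+\frac{w_B(t)}{1-\lambda^\gamma}<1,$$
which proves (15).

Let $D$ be the set of values $h(A)$ for $A\subset E\cup\{*\}$, where in mode I we require $*\in A$. By (15), $h$ is a uniform limit of locally constant functions on the compact space of such $A$. So $D$ is compact. By (15) and (5), $D$ is the Hausdorff limit of the sets $D(S_n)=K(\alpha_n)$. Therefore $D=K(\alpha)$.

In mode II, $D$ is the spectrum of the system given by Lemma 3. In mode I we must also account for the sets not containing $*$. If $\eta_0\le\delta$ and $\sum\eta_n<1/2$, then (7) and (14) give $\sum_{e\in E}c_e^\delta<1$. So these sets have dimension less than $\delta$. But $[0,\delta]\subset K(\alpha)$, because $\alpha$ has no jump in $(0,p_*)$ and $\alpha(p_*)>\delta$. In both modes, then, the spectrum is $K(\alpha)$. ∎

## 7. Similarities: proof of Theorem C

**Part (a).** Work in mode II with plain letters only, so that Lemma 3 produces similarities. A stage with $H=\emptyset$ is regular, and $D(S)=[0,a]$ for some $a>0$.

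If $K$ has no solid end, run §6 from this stage, with $\alpha_0(p)=ap$. No steep letter is ever added. The limiting staircase has the same jump points as $\alpha_K$, so (12) applies.

For finitely many components, it suffices to pass from a regular stage $S=(H,R)$ to a regular stage with one more component. Let $B$ be a long initial segment of $R$. Its last ratio $r$ is then smaller than $\lambda$ and than all ratios in $H$. Put
$$F_0=H\cup B\cup\{*\},\qquad t_0=h(F_0).$$
Let $R'$ have ratios $\beta r(3/4)^j$, where $\beta<1$ is chosen so that $T'(t_0)=r^{t_0}$. If $B$ is long enough, $S^0=(H\cup B,R')$ is an $\eta$-modification of $S$ with $\eta$ as small as we like. Define $\tilde O$ as in §5.

The weights of $B$ have mesh at most $r^t$, and $r^t<T'(t)$ for $t<t_0$. So $O(S^0)$ and $\tilde O$ agree below $t_0$. The interval $I_{F_0}$ runs from $t_0$ to $\max D(S^0)$. Every other base set $F$ has $y_F(t_0)\ge r^{t_0}=T'(t_0)$, so $I_F\subset[0,t_0]$. Thus $O(S^0)=\tilde O\setminus\{t_0\}$, and $t_0\in\tilde O$.

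Decreasing $\beta$ slightly fixes all left endpoints and moves all right endpoints to the left. By Lemma 4 this gives a regular stage with exactly one more component.

**Part (b).** Use the notation of §2, where now $\Lambda_A(t)=\sum_{k\in A}r_k^t$. Let $h=\max DS$ and $\theta=\inf\{t:\sum r_k^t<\infty\}$. By [CLU1], $[0,\theta]\subset DS$, so we may assume $\theta<h$. Suppose $[h',h]\subset DS$ for some $h'\in(\theta,h)$. We show that $DS$ has finitely many components.

The numbers $h_n=h(\{1,\dots,n\})$ increase to $h$. Choose $N$ with $h_N>h'$, and let $n\ge N$. Every $A$ either contains $\{1,\dots,n\}$, and then $h(A)\ge h_n$, or omits some $k\le n$, and then $h(A)\le h(\mathbb N\setminus\{n\})$.

If $\kappa_n(h_n)<1$, then $\Lambda_{\mathbb N\setminus\{n\}}(h_n)<1$, so $h(\mathbb N\setminus\{n\})<h_n$. This would give a gap ending at $h_n$, which is impossible. Hence $\kappa_n(t)\ge\kappa_n(h_n)\ge1$ for all $n\ge N$ and $t\le h_N$.

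By Lemma 1(b), on $(\theta,h_N]$ the spectrum therefore coincides with
$$\bigcup_{F\subset\{1,\dots,N\}}\bigl[h(F),\ h(F\cup\{N+1,N+2,\dots\})\bigr].$$
It also contains $[0,\theta]$ and $[h_N,h]$. So it has finitely many components. ∎

## 8. The conjectures of Das and Simmons: proof of Theorem D

Write $\dim_xK=\lim_{r\to0}\dim_H(K\cap(x-r,x+r))$. The conjectures in [DS, §5] are the following.

1. If both $K$ and $\max K-K$ are dimension spectra of CIFSs, then $K$ is an interval.
2. For every dimension spectrum $K$, the function $x\mapsto\dim_xK$ is continuous and nonincreasing on $K$.
3. Every dimension spectrum $K$ is a finite union of intervals, or has Hausdorff dimension zero, or satisfies $\dim_xK=\min(1,c/x)$ on $K$ for some $0<c<\max K$.

By Theorem B, the set $[0,\frac14]\cup[\frac12,\frac34]$ disproves the first.

For the other two, apply Lemma 3 with $M=1$ and $\lambda=0.55^2$. Take two plain letters $a,b$ of ratio $0.45^2$. Take also a set $G$ containing, for each $j\ge0$, one plain and one steep letter of ratio $(0.035\cdot0.3^j)^2$. This alphabet is admissible. At $t=1/2$ we have $g=1.45$, $\sum_Gc_e^{t}=0.1$ and $w_G=0.1225$. Hence
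$$h(\{a,b\}\cup G)=h(\{*,a\})=h(\{*,b\})=\tfrac12,$$
while each of $\{*\}\cup G$, $\{a\}\cup G$ and $\{b\}\cup G$ has dimension less than $1/2$.

*To the right of $1/2$.* List the weights of $G$ in order of $j$, with the steep letter first. At $t=1/2$ they satisfy the hypothesis of Lemma 1(b) strictly, because
$$(1+g)\frac{0.3}{0.7}=1.05>1\qquad\text{and}\qquad g<1+1.05.$$
The corresponding two inequalities persist for $t$ near $1/2$. For $t$ slightly larger than $1/2$, the number $1-\lambda^t-c_a^t$ is small and positive, so it is a subsum. Thus the spectrum $K$ contains $[\frac12,\frac12+\gamma]$ for some $\gamma>0$.

*To the left of $1/2$.* For small $\gamma$, every point of $K\cap(\frac12-\gamma,\frac12)$ has the form $h(\{a,b\}\cup B)$ with $B\subset G$. Such points accumulate at $1/2$. The function $m_{\{a,b\}\cup B}$ depends only on the number $d_j\in\{0,1,2\}$ of letters of $B$ with index $j$. Its derivative is bounded away from zero on this interval, uniformly in $B$. So $d_0,\dots,d_{n-1}$ determine the dimension up to $O(0.3^{(1-2\gamma)n})$. Therefore
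$$\dim_H\bigl(K\cap(\tfrac12-\gamma,\tfrac12)\bigr)\le\frac{\log3}{(1-2\gamma)\log(10/3)}<0.95$$
for small $\gamma$.

Thus $\dim_xK<0.95$ at the points of $K$ just below $1/2$, while $\dim_{1/2}K=1$. The local dimension is neither continuous nor nonincreasing, and $K$ is of none of the three types in the third conjecture. ∎
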